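\documentclass[preprint,12pt]{elsarticle}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newdefinition{rem}{Remark}
\newdefinition{defi}{Definition}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cn}{cn}
\DeclareMathOperator{\dn}{dn}

\begin{document}

\begin{frontmatter}

\title{An elementary proof of the non-integrability of a self-gravitating Riemann liquid ellipsoid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Combot showed that the motion of a self-gravitating liquid ellipsoid with zero angular momentum has no additional meromorphic first integral, even on a single energy level. We give a proof of this theorem that needs neither differential Galois theory nor computer algebra. The obstruction is read from the local exponents of one Fuchsian equation with four singular points. The proof applies to every complex energy and to every connected component of the phase manifold.
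\end{abstract}

\end{frontmatter}

\section{Introduction}

The semi-axes of a homogeneous liquid ellipsoid that moves under its own gravity, without angular momentum, form a system with two degrees of freedom. Following \cite{Combot}, we take its Hamiltonian in the form
$$H=r\left(p_1^2+\frac{q_2^4p_2^2}{q_2^4+r}\right)+\alpha J,\qquad
J=\int_0^\infty\frac{d\eta}{\sqrt{\left(\eta+\frac{4}{q_2^2}\right)\left(\eta^2+r\eta+\frac{q_2^2}{4}\right)}},$$
where $r^2=q_1^2+q_2^2$. The history of the problem is surveyed in \cite{BKM}. Ziglin \cite{Z10} proved non-integrability in the absence of gravity, $\alpha=0$. For $\alpha\neq0$ the potential is a multivalued elliptic integral. Combot \cite{Combot} introduced a complex manifold $\mathcal M$, recalled in Section 2, on which $H$ is single valued, and obtained the following result.

\begin{thm}\label{main}
Let $\alpha\neq0$ and let $\mathcal M_0$ be a connected component of $\mathcal M$. For every $h\in\mathbb C$, each meromorphic first integral of the flow on the hypersurface $\mathcal M_0\cap\{H=h\}$ is constant. No meromorphic first integral on $\mathcal M_0$ is functionally independent of $H$.
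\end{thm}

We state the theorem for each component because $\mathcal M$ is disconnected, so locally constant functions have to be discarded.

The proof in \cite{Combot}, the only earlier one we know, uses the theorems of Morales--Ramis \cite{MR} and Ayoul--Zung \cite{AZ}, the classification of the algebraic subgroups of $SL_2(\mathbb C)$, the Zariski density of Fuchsian monodromy and Kovacic's algorithm \cite{Kov}, together with a prime decomposition and an elimination of polynomial ideals. None of these is needed here. We keep two ideas of \cite{Combot} besides the manifold $\mathcal M$: to linearize along the ellipsoids of revolution, and to pass to a limit through the sheets of $J$. The steps are as follows.
\begin{itemize}
\item We write the normal variational equation as a perturbation of a Fuchsian equation, the small quantity being $1/J$.
\item On all distant sheets $J$ has a pole at the spherical configuration. There the two equations have the same exponents, and these are irrational. This gives explicit non-resonant monodromy matrices, whatever the energy.
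\item By an argument of Ziglin \cite{Z82}, which we include, a first integral forces these matrices to commute. In the limit, the monodromy group of the Fuchsian equation must then preserve a pair of lines.
\item A table of local exponents shows that it does not.
\end{itemize}
The second step is the source of the simplification, since it replaces the discussion of all possible Galois groups by one commutation relation. Combining Ziglin's criterion with a limit in a parameter goes back at least to Yoshida \cite{Yos}, and the last step is a variant of the classical exponent test for reducibility.

\section{The phase manifold}

Let $D$ be the open unit disc. We write $\sn(j|k)$ for the Jacobi sine of modulus $\sqrt k$, a meromorphic function on $\mathbb C\times D$. Reduction to Legendre's normal form gives $J=\sqrt2\,q_2j/w$, where
\begin{equation}\label{rel}
\begin{gathered}
r^2=q_1^2+q_2^2,\qquad w^4=q_2^6-16rq_2^2+64,\\
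2kw^2=w^2-rq_2^2+8,\qquad (w^2+8)\sn(j|k)=4\sqrt2\,w.
\end{gathered}
\end{equation}

\begin{defi}[\cite{Combot}]
Let $\mathcal Q$ be the set of solutions $(q_1,q_2,r,w,j,k)\in\mathbb C^5\times D$ of \eqref{rel} at which $w(q_2^4+r)\neq0$ and the Jacobian of \eqref{rel} with respect to $(r,w,k,j)$ is invertible. The phase manifold is $\mathcal M=\mathbb C^2\times\mathcal Q$, with momenta $(p_1,p_2)\in\mathbb C^2$ and with $J=\sqrt2\,q_2j/w$.
\end{defi}

(In \cite{Combot} the argument of $\sn$ is $2K-j$, with $K$ the complete integral, which gives the same function.) By the implicit function theorem, $(q_1,q_2)$ are local coordinates on $\mathcal Q$. Hence $\mathcal M$ is symplectic, and $H$ is holomorphic on it.

The second and third relations of \eqref{rel} are equivalent to
\begin{equation}\label{rel2}
rq_2^2=w^2+8-2kw^2,\qquad q_2^6=(w^2+8)^2-32kw^2.
\end{equation}
The Jacobian is triangular, and its determinant is a nonzero constant times $rw^5(w^2+8)\cn\dn$. For $w\ne0$ we have $w^2+8\neq0$ and
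$$\cn^2=\frac{(8-w^2)^2}{(8+w^2)^2},\qquad \dn^2=\frac{q_2^6}{(8+w^2)^2}.$$
So the open conditions defining $\mathcal Q$ amount to $P\neq0$, where
$$P=w\,(w^2-8)\,q_2^6\,(rq_2^2)\,(q_2^6+rq_2^2).$$
By \eqref{rel2}, $P$ is a polynomial $P(w,k)$, and $P(w,0)\not\equiv0$. The function $(8+w^2)\cn/(8-w^2)$ takes exactly the two values $\pm1$, which is why $\mathcal M$ is disconnected.

\begin{prop}\label{comp}
Every connected component $\mathcal Q_0$ of $\mathcal Q$ contains a point with $k=0$.
\end{prop}

\begin{proof}
The last relation of \eqref{rel} reads $w+8/w=4\sqrt2/\sn$. Thus $\Delta=P(w,k)P(8/w,k)$ is a polynomial in $k$ and $1/\sn(j|k)$, not identically zero on $k=0$. Let $\Omega\subset\mathbb C\times D$ be the set where $\sn$ is holomorphic and nonzero and $\Delta\neq0$. It is the complement of a proper analytic subset, hence connected, and it meets $k=0$.

Above $\Omega$, all solutions of \eqref{rel} belong to $\mathcal Q$, and $w,q_2,r,q_1$ are successively roots of monic polynomials with continuous coefficients. By continuity of roots, paths in $\Omega$ lift to $\mathcal Q$ from any initial point. The projection $(j,k)$ has finite fibres, so the surface $\mathcal Q_0$ has a point above $\Omega$. We lift a path joining its projection to $k=0$.
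\end{proof}

From now on we fix $\mathcal M_0=\mathbb C^2\times\mathcal Q_0$ and such a point. At this point \eqref{rel2} gives $r=\pm q_2$. The symplectic automorphism $(p_2,q_2)\mapsto(-p_2,-q_2)$ of $\mathcal M$ only changes the sign of $\alpha$ in $H$, so we may assume $r=q_2$.

\section{Variational equation}

\subsection{An invariant curve}

Let $\mathcal C\subset\mathcal Q_0$ be the connected component of $\{k=0,\ r=q_2\}$ through the chosen point. On $\mathcal C$ we write $q=q_2$ and $z=q^3$. The conditions defining $\mathcal Q$ become
$$q_1=0,\qquad w^2=z-8,\qquad \sin j=\frac{4\sqrt2\,w}{z},\qquad z\in\Sigma:=\mathbb C\setminus\{0,-1,8,16\}.$$
So $z:\mathcal C\to\Sigma$ is an unramified covering, and $\mathcal C$ coincides locally with $\{q_1=0\}$. For a constant sign $\varepsilon=\pm1$ we have
\begin{equation}\label{dj}
\cos j=\varepsilon\,\frac{16-z}{z},\qquad dj=\frac{4\sqrt2\,\varepsilon\,dw}{w^2+8}.
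\end{equation}
The residues of $dj$ are $\pm i$. Hence three turns around $z=0$ restore $q$ and $w$ and change $j$ by $\pm6\pi$. It follows that the translation
$$\tau:(q,w,j)\mapsto(q,w,j+6\pi)$$
maps $\mathcal C$ to itself. In particular $J$ is not constant.

Fix $h\in\mathbb C$, and put $T=h-\alpha J$ and $N=\mathcal M_0\cap\{H=h,\ T\neq0\}$.

\begin{prop}\label{level}
The set $N$ is a connected $3$-dimensional manifold, dense in $\mathcal M_0\cap\{H=h\}$.
\end{prop}

\begin{proof}
It is a bundle over the connected surface $\mathcal Q_0\setminus\{T=0\}$ whose fibre is the connected conic $u^2+v^2=1$. The hypersurface $\{H=h\}$ has pure dimension $3$, and its part above $T=0$ has dimension at most $2$.
\end{proof}

Near a point of $\mathcal C$, the last three relations of \eqref{rel} give $w,k,j$ as holomorphic functions of $(r,q_2)$. A subscript $r$ will denote the partial derivative at fixed $q_2,p_1,p_2$, evaluated at $q_1=p_1=0$. Since $r=q_2+q_1^2/(2q_2)+O(q_1^4)$, we have
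\begin{equation}\label{expand}
H=H|_{q_1=p_1=0}+q_2p_1^2+\frac{H_r}{2q_2}\,q_1^2+O\big(|(q_1,p_1)|^4\big).
\end{equation}
Therefore the flow is tangent to the curve $\Gamma\subset N$ made of the points above $\mathcal C$ with $p_1=0$. This curve is the unramified double cover of $\mathcal C\setminus\{T=0\}$ given by
\begin{equation}\label{p2}
p_2^2=\frac{(z+1)T}{q^4},
\end{equation}
and on it $\dot z=6z^2p_2/(z+1)\neq0$.

\subsection{Normal variational equation}

By \eqref{expand}, the normal variational equation along $\Gamma$ is
\begin{equation}\label{sys}
\dot X=2qY,\qquad \dot Y=-\frac{H_r}{q}X,\qquad\text{where}\quad H_r=\frac{q^2T}{z+1}+\alpha J_r.
\end{equation}
Let $'$ denote $d/dz$. The pairs $(X,Y)$ and $(X,X')$ differ by an invertible matrix that is single valued on $\Gamma$, so either can be used to compute monodromy.

\begin{lem}\label{nve}
Put $\sigma=8\varepsilon/(q^2J)$ and $\kappa=\big(1-h/(\alpha J)\big)^{-1}$. System \eqref{sys} is equivalent to
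\begin{equation}\label{NVE}
\begin{split}
X''&+\left(\frac1z-\frac1{2(z+1)}+\frac{\kappa}{6z}-\frac{\kappa(1-\sigma)}{4(z-8)}\right)X'\\
&+\frac1{18z^2}\left(1+\kappa\,\frac{(z+1)\big(z-32+(z+16)\sigma\big)}{8(z-8)^2}\right)X=0.
\end{split}
\end{equation}
\end{lem}

\begin{proof}
Let $U=(\dot z/2q)^2=9z^2T/(z+1)$. Eliminating $Y$ gives
$$UX''+\tfrac12U'X'+\frac{H_r}{2q^2}X=0.$$
Since $\alpha/T=-\kappa/J$, this is
$$X''+\left(\frac1z-\frac1{2(z+1)}+\frac\kappa2\,\frac{J'}{J}\right)X'+\frac1{18z^2}\left(1-\kappa\,\frac{z+1}{q^2}\,\frac{J_r}{J}\right)X=0.$$
It remains to compute two logarithmic derivatives of $J=\sqrt2\,q_2j/w$. Note that $\sigma=\varepsilon\sin j/j$. By \eqref{dj}, $j'=\varepsilon\sin j/(2w^2)$, so
$$\frac{J'}{J}=\frac1{3z}-\frac{1-\sigma}{2(z-8)}.$$
Next we differentiate the last three relations of \eqref{rel} in $r$, using the expansion \cite[16.13.1]{AS}
$$\sn(j|k)=\sin j-\tfrac k4\,(j-\sin j\cos j)\cos j+O(k^2).$$
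On $\mathcal C$ this yields
$$\frac{w_r}{w}=-\frac{4q^2}{w^4},\qquad k_r=-\frac{q^2z}{2w^4},\qquad j_r=\frac{k_r}4\,(j-\sin j\cos j)+\varepsilon\sin j\,\frac{w_r}{w}.$$
Hence
$$\frac{J_r}{J}=(\sigma-1)\frac{w_r}{w}+\frac{k_r}{4}\left(1-\sigma\,\frac{16-z}{z}\right)=\frac{q^2\big(32-z-(z+16)\sigma\big)}{8(z-8)^2}.$$
Substitution gives \eqref{NVE}.
\end{proof}

\begin{rem}
For $\varepsilon=-1$, our value of $J_r/q$ agrees with the second derivative of the potential found in \cite{Combot}. The term $q^2T/(z+1)$ of $H_r$, which comes from the kinetic energy, is missing from the arXiv version of that paper. Our equations therefore differ from those printed there.
\end{rem}

\section{Non-integrability}

When $1/J=0$ we have $(\sigma,\kappa)=(0,1)$, and \eqref{NVE} becomes the \emph{limit equation}
\begin{equation}\label{lim}
\begin{split}
X''&+\left(\frac7{6z}-\frac1{2(z+1)}-\frac1{4(z-8)}\right)X'\\
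&+\frac1{18z^2}\left(1+\frac{(z+1)(z-32)}{8(z-8)^2}\right)X=0.
\end{split}
\end{equation}
It does not depend on $h$, $\alpha$ or $\varepsilon$. It is Fuchsian, with the following singular points (at infinity, $X\sim z^{-\rho}$).
$$\renewcommand{\arraystretch}{1.4}
\begin{array}{c|c|c}
z&\text{indicial polynomial}&\text{exponents }\rho\\ \hline
0&\rho^2+\frac16\rho+\frac5{96}&(-2\pm i\sqrt{26})/24\\
-1&\rho^2-\frac32\rho&0,\ 3/2\\
8&\rho^2-\frac54\rho-\frac3{128}&(10\pm\sqrt{106})/16\\
\infty&\rho^2+\frac7{12}\rho+\frac1{16}&(-7\pm\sqrt{13})/24
\end{array}$$
Recall that the local monodromy at a regular singular point has eigenvalues $e^{2\pi i\rho}$, where $\rho$ runs over the exponents.

\begin{lem}\label{nolines}
The monodromy group of \eqref{lim} does not preserve any unordered pair of distinct lines.
\end{lem}

\begin{proof}
Suppose it does, and take the two lines as axes. Every monodromy matrix is then diagonal or antidiagonal. Choose local monodromies $M_0,M_{-1},M_8,M_\infty$ whose product, in a suitable order, is the identity. An antidiagonal matrix has trace zero, which requires an exponent difference in $\frac12+\mathbb Z$. So $M_0,M_8,M_\infty$ are diagonal, and hence so is $M_{-1}$. The four upper left entries have product $1$. Three of them have modulus $1$, because the exponents at $-1,8,\infty$ are real. The fourth does not, because neither exponent at $0$ is real. This is a contradiction.
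\end{proof}

Call a $2\times2$ matrix \emph{non-resonant} if its eigenvalues are $\lambda^{\pm1}$ with $\lambda$ not a root of unity. Let $\gamma$ be the loop of $\Sigma$, based at $z=9$, that runs four times around the circle $|z-8|=1$. The monodromy matrix $A$ of \eqref{lim} along $\gamma$ has eigenvalues $-\exp(\pm i\pi\sqrt{106}/2)$, so it is non-resonant. The next lemma shows that the same eigenvalues occur before passing to the limit.

\begin{lem}\label{local}
Let $x\in\mathcal C$ be a point with $z=9$ and $|j|$ large enough. Then $T(x)\ne0$, and $\gamma$ lifts to a closed loop of $\Gamma$ from each of the two points above $x$. The monodromy of \eqref{NVE} along this loop is non-resonant.
\end{lem}

\begin{proof}
At $x$ we have $w=\pm1$. The functions $q=(w^2+8)^{1/3}$ and $j$ continue holomorphically to the disc $|w|\le1$, and by \eqref{dj} the variation of $j$ there is less than $2$. So $1/J=w/(\sqrt2\,qj)$ is holomorphic and uniformly small on this disc, and vanishes at $w=0$. It follows that $\sigma$ and $\kappa$ are holomorphic on the disc, with $(\sigma,\kappa)=(0,1)$ at $w=0$. Moreover, by \eqref{p2},
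$$wp_2^2=(z+1)(hw-\alpha\sqrt2\,qj)/q^4$$
is holomorphic and has no zero on the disc.

Along $\gamma$, the variable $w$ goes twice around the unit circle. Hence $w,q,j,p_2$ return to their initial values, and the lift is a closed loop of $\Gamma$. Written in the variable $w$, with $z-8=w^2$, equation \eqref{NVE} has a single singular point in the disc, at $w=0$. This point is regular, and its exponents depend on $(\sigma,\kappa)$ only through their values at $w=0$. They are therefore twice the exponents of \eqref{lim} at $z=8$, and the monodromy along the lift has the same eigenvalues as $A$.
\end{proof}

We now prove the form of Ziglin's criterion \cite{Z82} that we need.

\begin{lem}[Ziglin]\label{ziglin}
If the flow on $N$ has a non-constant meromorphic first integral $I$, then any two non-resonant monodromy matrices of \eqref{sys}, along loops of $\Gamma$ with the same base point, commute.
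\end{lem}

\begin{proof}
We work along the component of $\Gamma$ that contains the base point. Since $\partial_{p_2}H\neq0$ on $\Gamma$, the functions $(z,q_1,p_1)$ are local coordinates on $N$ near $\Gamma$. By \eqref{expand}, the Hamiltonian vector field is $V=L+\cdots$, where
$$L=\dot z|_\Gamma\,\partial_z+2qp_1\,\partial_{q_1}-\frac{H_r}{q}\,q_1\,\partial_{p_1}$$
preserves the degree in $(q_1,p_1)$ and the other terms raise it.

For a holomorphic germ $f\neq0$, let $f^\circ$ be its lowest nonzero homogeneous part in $(q_1,p_1)$. Write locally $I=f/g$. As $N$ is connected, $I$ is not constant on any open set, so $f\ne0$. Since taking lowest parts is multiplicative, $I^\circ=f^\circ/g^\circ$ does not depend on the choice of $f,g$. It is a homogeneous rational function of $(q_1,p_1)$ with coefficients meromorphic on $\Gamma$. The lowest terms of $g\,Vf=f\,Vg$ give $LI^\circ=0$.

Thus, if $\Phi$ is a fundamental matrix of \eqref{sys}, the function $F(v)=I^\circ(z,\Phi(z)v)$ does not depend on $z$. It is a homogeneous rational function on $\mathbb C^2$, invariant under monodromy because $I^\circ$ is single valued. If $F$ is a constant $c$, we replace $I$ by $I-c$, whose lowest part has positive degree. So we may assume that $F$ is not constant.

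Let $M$ be a non-resonant monodromy matrix, with eigenvalues $\lambda^{\pm1}$. It permutes the finitely many lines on which $F$ has a zero or a pole, and the only lines with a finite $M$-orbit are its two eigenlines. So in eigencoordinates $F$ is a multiple of $\xi^a\zeta^b$. Invariance gives $\lambda^{a-b}=1$, whence $a=b\neq0$. The eigenlines of $M$ are therefore determined by $F$, and all non-resonant monodromy matrices are diagonal in one basis.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that the flow on $N$ has a non-constant meromorphic first integral. Fix $x_0\in\mathcal C$ above $z=9$ and put $x_n=\tau^n(x_0)$. Let $\delta$ be any loop of $\Sigma$ based at $9$, and let $B$ be the monodromy matrix of \eqref{lim} along $\delta$.

Lift the loops $\gamma$ and $\delta\gamma\delta^{-1}$ to $\mathcal C$, starting at $x_n$. These lifts are the images under $\tau^n$ of two fixed compact paths, so $j$ and $J$ tend to infinity uniformly on them. For large $n$ they avoid $T=0$, and we lift them to $\Gamma$ from one point above $x_n$. Apply Lemma \ref{local} at $x_n$ and at the end point of the lift of $\delta$. It shows that both lifts are closed and have non-resonant monodromy. By Lemma \ref{ziglin}, their two monodromy matrices commute.

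As $n\to\infty$, the coefficients of \eqref{NVE} converge to those of \eqref{lim} uniformly along both loops. In the frame $(X,X')$, the two matrices therefore converge to $A$ and $B^{-1}AB$, which must commute. Since $A$ has distinct eigenvalues, $A$ and $B^{-1}AB$ have the same eigenlines. That is, $B$ preserves the pair of eigenlines of $A$. As $\delta$ was arbitrary, this contradicts Lemma \ref{nolines}. So every meromorphic first integral on $N$ is constant, and the first assertion follows from Proposition \ref{level}.

Now let $I$ be a meromorphic first integral on $\mathcal M_0$, functionally independent of $H$. Choose a point where $I$ is holomorphic, $dI\wedge dH\neq0$ and $H\neq\alpha J$, and let $h$ be its energy. This point lies on the connected manifold $N$. Hence $I$ restricts to a non-constant meromorphic first integral on $N$, which we have just excluded.
\end{proof}

\section{Conclusion}

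Once the variational equation is written down, the proof rests on two facts. A pole of the potential produces non-resonant monodromy on every distant sheet, and the exponents of the limit equation are incompatible with an invariant pair of lines. Neither fact involves the energy, so no level needs separate treatment.

The argument adapts to another normalization of the kinetic energy. Take semi-axes with $a_1a_2a_3=1$ and put $q_1+iq_2=(a_1+ia_2)^2$. The kinetic energy $\sum\dot a_i^2$ then leads to $H$ with $q_2^4+16r$ in place of $q_2^4+r$. With the same change in the definition of $\mathcal M$, the factor $z+1$ becomes $z+16$ throughout. The exponents at $0$ become $0,-1/6$, those at $8$ become $(5\pm\sqrt{29})/8$, and the others are unchanged. The four local monodromies in Lemma \ref{nolines} are again diagonal, and their product cannot be the identity because $\sqrt{29}/8\pm\sqrt{13}/24$ is irrational. The rest of the proof is the same, so Theorem \ref{main} holds for this Hamiltonian too.

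\begin{thebibliography}{9}

\bibitem{AS} M. Abramowitz and I. A. Stegun (eds.), \emph{Handbook of Mathematical Functions}, National Bureau of Standards, 1964.

\bibitem{AZ} M. Ayoul and N. T. Zung, Galoisian obstructions to non-Hamiltonian integrability, \emph{C. R. Math. Acad. Sci. Paris} 348 (2010), 1323--1326.

\bibitem{BKM} A. V. Borisov, A. A. Kilin and I. S. Mamaev, The Hamiltonian dynamics of self-gravitating liquid and gas ellipsoids, \emph{Regul. Chaotic Dyn.} 14 (2009), 179--217.

\bibitem{Combot} T. Combot, Non-integrability of a self-gravitating Riemann liquid ellipsoid, \emph{Regul. Chaotic Dyn.} 18 (2013), 497--507; arXiv:1202.1771.

\bibitem{Kov} J. J. Kovacic, An algorithm for solving second order linear homogeneous differential equations, \emph{J. Symbolic Comput.} 2 (1986), 3--43.

\bibitem{MR} J. J. Morales-Ruiz and J.-P. Ramis, Galoisian obstructions to integrability of Hamiltonian systems I, \emph{Methods Appl. Anal.} 8 (2001), 33--95.

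\bibitem{Yos} H. Yoshida, Non-integrability of the truncated Toda lattice Hamiltonian at any order, \emph{Comm. Math. Phys.} 116 (1988), 529--538.

\bibitem{Z82} S. L. Ziglin, Branching of solutions and nonexistence of first integrals in Hamiltonian mechanics I, \emph{Funct. Anal. Appl.} 16 (1982), 181--189.

\bibitem{Z10} S. L. Ziglin, On the absence of an additional meromorphic first integral in the Riemann problem on the motion of a homogeneous liquid ellipsoid, \emph{Regul. Chaotic Dyn.} 15 (2010), 630--633.

\end{thebibliography}

\end{document}
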